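# Minimax regret for Q-learning with censored data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multistage treatment decisions with a flexible number of stages and right-censored survival times, in the model of Goldberg and Kosorok (2012). We determine the minimax regret up to a constant that depends only on the entropy exponent of the approximation spaces. The result is sharp simultaneously in the sample size, the number of stages, the number of treatments, the confidence level and the censoring distribution. It holds for every entropy exponent and requires no positivity at the end of the study. We also show that uniform consistency is impossible when censoring may depend arbitrarily on covariates and treatment.

## 1. Introduction

A dynamic treatment regime, or policy, assigns a treatment at each decision time on the basis of the patient's history. In cancer trials the outcome is often survival time, the number of treatment lines varies, and some patients are lost to follow-up. We ask how many patients are needed to learn a policy whose restricted mean survival time is within $\varepsilon$ of the best possible.

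Goldberg and Kosorok (2012), hereafter GK, gave the first finite sample answer. Suppose that there are at most $T$ stages and that each treatment has probability at least $1/L$. Suppose also that the optimal Q-functions lie in spaces of uniform entropy $D\varepsilon^{-W}$, and that the probability of remaining uncensored is at least $K_{\min}$. With the length of the study as the unit of time, their Theorem 6.1 treats $W<2$ and requires $n$ to be at least of order
$$(4L)^{2T+2}K_{\min}^{-4}\,\varepsilon^{-4}.$$
We prove that for every $W>0$ the necessary and sufficient sample size is of order
$$\frac{L^T}{K_{\min}\,\varepsilon^2}\Big\{D\varepsilon^{-W}\,T\log L+\log\frac1\eta\Big\},$$
where $\eta$ is the failure probability. More generally, we identify the quantity that replaces $1/K_{\min}$ for an arbitrary censoring distribution, including distributions with $K_{\min}=0$.

There are three main difficulties. First, censoring weights may be unbounded. We therefore weight the time lost, which is small where the weights are large. Second, backward recursion may multiply the error by a constant at every stage. We use it only for a bounded number of stages and treat the others in two blocks. Third, an estimated Q-function must be accurate under policies that the data rarely follow, and the available sup-norm covering bounds lose logarithmic factors. We replace sup-norm covers by a small family of test sets.

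The sharp dependence on $T$ uses the randomization probabilities, which are known in a sequentially randomized trial. Without them we obtain the same rate for each fixed $T$.

Section 2 reviews earlier work. Sections 3 and 4 give the model and an auxiliary problem. Section 5 describes the algorithm, and Section 6 contains the main results. Section 7 concludes, and supplementary proofs are in the Appendix.

## 2. Review of existing approaches

Q-learning estimates the optimal Q-functions backward in time and then acts greedily. Murphy (2005) bounded its generalization error, and GK adapted her analysis to censoring by Kaplan–Meier weighting. Cho et al. (2023) allow dependent censoring and obtain polynomial rates for random forests under Lipschitz and positivity conditions. Kubota, Takahashi and Saito (2026) study the bias and variance of weighted value estimators for a single stage. We know of no earlier minimax result for the model of GK.

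For uncensored data, Xie and Jiang (2021) showed that a tournament learns a discounted Markov decision problem from a finite class containing the optimal Q-function, with sample size of order $\varepsilon^{-4}$. Faster rates are available under margin conditions [Hu, Kallus and Uehara (2021)], which we do not assume. Exponential dependence on the horizon is familiar from policy search [Kearns, Mansour and Ng (2000)] and from lower bounds on trees [Krishnamurthy, Agarwal and Langford (2016)]. The exponent $1/(2+W)$ is the classical one for classification [Yang (1999)]. For the cost of a bounded likelihood ratio in kernel regression, see Ma, Pathak and Wainwright (2023).

We use several ideas from elsewhere. Estimation through test sets is due to Yatracos (1985). The uniform median-of-means bound follows Lugosi and Mendelson (2019). Lemma A.2 adapts the separating trees of Mendelson and Vershynin (2003) and Rudelson and Vershynin (2006) to functions with small support. Related nets and covers with a margin appear in Alon et al. (2026). Proposition 6.4 follows the reasoning of Robins and Ritov (1997).

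## 3. Preliminaries

At stage $t\le T$ a state $S_t$ is recorded, a treatment $A_t$ from a finite set is given, and the stage lasts for a time $R_t\ge0$. The next state contains $R_t$ and indicates whether failure has occurred. Write $H_t=(S_1,A_1,\dots,S_t)$. No Markov property is assumed.

The $n$ training trajectories are independent. Treatments are drawn with probabilities $p_t(a\mid H_t)\ge1/L$, where $L\ge2$. We write $P$ and $E$ for this law and its expectation, and $E_\pi$ when treatments follow a policy $\pi$. With $Y=\tau\wedge\sum_tR_t$, the regret of $\pi$ is
$$\operatorname{Reg}(\pi)=\sup_{\pi'}E_{\pi'}Y-E_\pi Y .$$

The censoring time $C$ is independent of the trajectory, and $S_C(u)=P(C\ge u)$ is arbitrary and unknown. We observe $Y\wedge C$, the indicator of $C<Y$, and all states and treatments recorded at times not exceeding $C$.

The approximation spaces $\mathcal Q_t$ consist of functions of $(H_t,A_t)$. For some $D\ge1$ and $W>0$ we assume
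$$\sup_\nu\log N(\gamma,\mathcal Q_t,L_2(\nu))\le\Psi(\gamma):=D(\tau/\gamma)^W,\qquad0<\gamma\le\tau, \tag{3.1}$$
where $\nu$ ranges over finitely supported probability measures. This is the condition of GK, up to the normalization of $D$, without their restriction $W<2$. We suppress measurability questions and negligible errors in attaining infima.

A class has *entropy $O(\Psi)$* if it satisfies (3.1) with a constant multiple of $\Psi$. This property is preserved by Lipschitz combinations of boundedly many classes. For any probability measure, a $3\gamma$-separated subset of a bounded class satisfying (3.1) has at most $e^{\Psi(\gamma)}$ elements. To see this, approximate the pairwise distances by empirical ones.

For $0<\varepsilon<\tau$ and $0<\eta<1$, define
$$\sigma^2(\varepsilon)=\sup_{0\le u\le\tau-\varepsilon}\frac{(\tau-u)^2}{S_C(u)},\qquad
x=\Psi(\varepsilon)\,T\log L+\log\frac1\eta,\qquad
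n_*(\varepsilon,\eta)=\frac{L^T\sigma^2(\varepsilon)}{\varepsilon^2}\,x .$$
We abbreviate $\sigma=\sigma(\varepsilon)$. Constants denoted by $c$, and those implicit in $\lesssim$, depend only on $W$. Note that $\sigma\ge\tau$ and $T+\log(L^T\tau/\varepsilon)\lesssim x$.

## 4. The auxiliary problem

As in GK, we extend each trajectory to $T$ stages. After failure or time $\tau$, we append stages of length zero with uniformly drawn treatments. Let $U_t=\tau\wedge\sum_{j<t}R_j$, so that $U_{T+1}=Y$. The pair $(H_t,A_t)$ is observed when $C\ge U_t$.

We work with lost time. Define
$$v_{T+1}=\tau-Y,\qquad \ell_t(H_t,A_t)=E[v_{t+1}\mid H_t,A_t],\qquad v_t=\min_a\ell_t(H_t,a),$$
and $\ell_0=Ev_1$. Then $0\le\ell_t\le\tau-U_t$, and the optimal Q-function is $Q_t^*=\tau-U_t-\ell_t$.

Let $\mathcal F_t$ consist of the functions $\tau-U_t-Q$, $Q\in\mathcal Q_t$, clipped to $[0,\tau-U_t]$. It satisfies (3.1). The approximation errors are
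$$\alpha_t=\inf_{Q\in\mathcal Q_t}\min\big\{\|Q-Q_t^*\|_\infty,\ L^{t/2}\|Q-Q_t^*\|_{L_2(P)}\big\}.$$

Given a function $w=w(H_s,A_s)\ge0$, constant if $s=0$, and decision rules $\pi_{s+1},\dots,\pi_t$, put
$$w_j=w\prod_{i=s+1}^j\frac{1\{A_i=\pi_i(H_i)\}}{p_i(A_i\mid H_i)} .$$
Then $Ew_j=Ew$ and $w_j\le L^{j-s}w$. Since $E[w_jv_{j+1}]=E[w_{j-1}\ell_j(H_j,\pi_j)]$, telescoping gives
$$E[w_tv_{t+1}]-E[w\ell_s]=\sum_{j=s+1}^tE\big[w_{j-1}\{\ell_j(H_j,\pi_j)-v_j\}\big]\ge0. \tag{4.1}$$
For $s=0$, $t=T$ and $w=1$, this is $\operatorname{Reg}(\pi)$.

For $\kappa\ge1$ let $\phi_\kappa(q)=q+\sqrt{q/\kappa}$. We measure errors in the norm
$$\|g\|_{(\kappa)}=\sup\big\{E[w|g|]/\phi_\kappa(Ew):\ 0\le w\le1,\ Ew>0\big\},$$
which is nondecreasing in $\kappa$.

**Lemma 4.1.**

1. *$\|g\|_{(\kappa)}\le\min\{\|g\|_\infty,\sqrt\kappa\|g\|_{L_2(P)}\}$.*
2. *If $0\le w\le b$ and $b\ge1$, then $E[w|g|]\le\|g\|_{(\kappa b)}\phi_\kappa(Ew)$.*
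3. *$\|\max_a|g(H_t,a)|\|_{(\kappa)}\le\|g(H_t,A_t)\|_{(\kappa L)}$.*
4. *If $P(|g|>\theta+y)\le r^2/(\kappa y^2)$ for all $y>0$, then $\|g\|_{(\kappa)}\le\max\{\theta,2r\}$.*

*Proof.* Part 1 follows from the Cauchy–Schwarz inequality. For part 2, apply the definition to $w/b$. In part 3 it suffices to consider $w=w(H_t)$. Apply part 2 to $w1\{A_t=a^*\}/p_t(A_t\mid H_t)$, where $a^*$ attains the maximum. For part 4, with $q=Ew$,
$$E[w|g|]\le\theta q+\int_0^\infty\min\{q,r^2/(\kappa y^2)\}\,dy=\theta q+2r\sqrt{q/\kappa}.\qquad\square$$

In particular, $\inf_{f\in\mathcal F_t}\|f-\ell_t\|_{(L^t)}\le\alpha_t$.

## 5. The algorithm

The algorithm uses $\varepsilon,\eta,L,D,W$ and the approximation spaces. It does not use $S_C$. To each stage $j$ we assign ten subsamples of size
$$n_j=\big\lfloor n/\{20(T-j+1)^2\}\big\rfloor,$$
all disjoint. Each operation takes a fresh subsample of the indicated stage, except that calls made in parallel share their subsamples. The symbol $\hat E$, *at confidence $z$*, denotes the median of the means of $\lceil32z\rceil$ equal blocks. Put $\lambda=\lceil W\rceil+2$.

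### 5.1. Censoring weights

From a stage-$T$ subsample, compute the Kaplan–Meier estimator $\hat S_C(u)$ of $P(C\ge u)$. In ties, failures precede censorings. Let $\hat u$ be the minimum of $\tau-\varepsilon$ and the $k$th largest value of $Y\wedge C$, where $k=\lceil cx\rceil$. Define
$$\omega(u)=\frac{1\{u\le C\wedge\hat u\}}{\hat S_C(u)},\qquad\bar\omega(u)=1\{u\le\hat u\}\frac{S_C(u)}{\hat S_C(u)} .$$
The second quantity is the mean of the first over $C$, and is used only in the analysis.

### 5.2. Test sets

Fix $s\ge1$ and $\kappa=L^s$, and let $\Upsilon(v)=\min\{v^\lambda,v^2\}$. Call a pair $(\Delta,q)=(2^{-i}\tau,2^{-j})$, with integers $i,j\ge0$, *admissible* if $\kappa q\Upsilon(\Delta/\varepsilon)\ge1$. Each coordinate takes $\lesssim x$ values. Define
$$\mathcal G_\Delta=\big\{1\{U_s\le\hat u\}\min\{(f-f'-\theta)_+,8\Delta\}:\ f,f'\in\mathcal F_s,\ \theta\ge\varepsilon\vee\Delta\big\}.$$

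Let $\mu_m$ be the empirical measure of a stage-$s$ subsample, weighted by $\omega(U_s)$, and let $K$ be a large constant depending on $W$. For each admissible pair, choose a maximal subset of $\{h\in\mathcal G_\Delta:\mu_m(h>0)\le Kq\}$ whose distinct members satisfy
$$\mu_m(|h-h'|>\Delta)>q/K .$$
Let $\mathcal B_q$ collect the sets $\{h>3\Delta\}$ arising from these members, over all $\Delta$.

### 5.3. Policy search on a block

The routine $\mathrm{Search}(s,t,w,q,\hat v)$ takes a weight $w(H_s,A_s)\in[0,1]$, a nominal mass $q\le1$, and a function $\hat v(H_{t+1})\in[0,\tau-U_{t+1}]$. Put
$$\kappa=L^s,\qquad z=cx(1+\kappa q),\qquad\gamma_j=\varepsilon/\{L(T-j+1)^2\}.$$

Start with the empty sequence of rules. For $j=s+1,\dots,t$, and in parallel for each sequence constructed so far, choose $\mathcal N\subset\mathcal F_j$ with $|\mathcal N|\le e^{\Psi(\gamma_j)}$ to minimize
$$\sup_{f\in\mathcal F_j}\min_{f'\in\mathcal N}\hat E\big[w_{j-1}\omega(U_j)|f-f'|\big].$$
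This uses a stage-$j$ subsample and confidence $z$. Extend the sequence by each of the rules $\arg\min_af(H_j,a)$, $f\in\mathcal N$.

For every resulting sequence compute $\hat E[w_t\omega(U_{t+1})\hat v]$, on a stage-$t$ subsample at confidence $z+\sum_{j=s+1}^t\Psi(\gamma_j)$. Return a minimizing sequence and the minimum $\hat J$. When $t=s$, the routine estimates a single mean and does not use the randomization probabilities.

### 5.4. Fitting and assembling the policy

The routine $\mathrm{Fit}(s,t,\hat v)$ constructs the stage-$s$ test sets. In parallel for all $q$ and $B\in\mathcal B_q$, it obtains $\hat J(B,q)$ from $\mathrm{Search}(s,t,1_B,q,\hat v)$. It returns
$$\hat f_s=\arg\min_{f\in\mathcal F_s}\ \max_q\max_{B\in\mathcal B_q}\frac{|\hat E[1_B\omega(U_s)f]-\hat J(B,q)|}{\phi_\kappa(q)},$$
where $\hat E$ uses a stage-$s$ subsample at confidence $cx(1+\kappa q)$. Put $\hat v_s=\min_a\hat f_s(H_s,a)$ and $\hat v_{T+1}=v_{T+1}$. The *greedy rule* at stage $s$ minimizes $\hat f_s(H_s,\cdot)$.

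The *recursive policy* runs $\mathrm{Fit}(s,s,\hat v_{s+1})$ for $s=T,\dots,1$ and uses the greedy rules.

For the *blocked policy*, let $t_0=T-\lambda$ and $s_0=t_0-\lceil(2W+2)\log_2T\rceil$. If $s_0<2$, use the recursive policy. Otherwise proceed as follows.

1. Run $\mathrm{Fit}(s,s,\hat v_{s+1})$ for $s=T,\dots,t_0+1$, and then $\mathrm{Fit}(s_0,t_0,\hat v_{t_0+1})$. Use the greedy rules at these $\lambda+1$ stages.
2. Obtain the rules for stages $1,\dots,s_0-1$ from $\mathrm{Search}(0,s_0-1,1,1,\hat v_{s_0})$.
3. Let $w^*$ be the importance weight of the rules chosen for stages $1,\dots,s_0$. Obtain the remaining rules from $\mathrm{Search}(s_0,t_0,L^{-s_0}w^*,L^{-s_0},\hat v_{t_0+1})$.

## 6. Theoretical results

**Theorem 6.1.** *Assume (3.1). There is a constant $\Gamma$, depending only on $W$, such that for $n\ge\Gamma n_*(\varepsilon,\eta)$ each of the following holds with probability at least $1-\eta$.*

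*(a) The blocked policy satisfies*
$$\operatorname{Reg}(\hat\pi)\le\Gamma\Big(\varepsilon+\sum_{t=1}^T\alpha_t\Big).$$

*(b) The recursive policy, which does not use the probabilities $p_t$, satisfies*
$$\operatorname{Reg}(\hat\pi)\le\sum_{t=1}^T\Gamma^t(\varepsilon+\alpha_t).$$

**Theorem 6.2.** *Let $L\ge2$ be an integer and $\eta\le1/4$. Fix any $T,D,W,S_C$, and let $n<n_*(\varepsilon,\eta)$. There are spaces satisfying (3.1) and a finite family of trials, each with $L$ equally likely treatments, censoring survival function $S_C$ and $Q_t^*\in\mathcal Q_t$, with the following property. Every procedure, even one that knows $S_C$, has regret at least $c\varepsilon$ with probability greater than $\eta$ in one of these trials. Here $c>0$ depends only on $W$.*

Since $n_*(b\varepsilon,\eta)\le b^{-2}n_*(\varepsilon,\eta)$ for $b\ge1$, the minimax regret at confidence $1-\eta$ is of order
$$\tau\wedge\inf\{\varepsilon:n_*(\varepsilon,\eta)\le n\}.$$

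**Corollary 6.3.** *Suppose that $Q_t^*\in\mathcal Q_t$ for all $t$ and that $S_C(\tau)\ge K_{\min}$. With a suitable $\varepsilon$, the blocked policy satisfies, with probability at least $1-\eta$,*
$$\operatorname{Reg}(\hat\pi)\lesssim\tau\min\Big\{1,\ \Big(\frac{DL^T\,T\log L}{nK_{\min}}\Big)^{1/(2+W)}+\Big(\frac{L^T\log(1/\eta)}{nK_{\min}}\Big)^{1/2}\Big\}.$$
*For integer $L$ and $\eta\le1/4$, no procedure improves the order of this bound.*

*Proof.* We have $\sigma^2\le\tau^2/K_{\min}$. Conversely, let $C=\tau$ with probability $K_{\min}$ and $C=\tau/4$ otherwise. Then $\sigma^2(\varepsilon)\ge\tau^2/(4K_{\min})$ for $\varepsilon\le\tau/2$. Apply the two theorems. $\square$

The theorems also cover censoring without positivity. For example, if $S_C(u)=(1-u/\tau)^b$, the minimax rate in $n$ is $n^{-1/(W+\max\{2,b\})}$. Thus uniform censoring on $[0,\tau]$ does not change the rate.

GK ask about censoring that depends on covariates. The next result shows that such an extension needs assumptions beyond those on the Q-functions.

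**Proposition 6.4.** *For every $n$ there are a space $\mathcal Q_1$ of two functions and a finite family of one-stage trials with the following properties. There are two equally likely treatments, and $Q_1^*\in\mathcal Q_1$. Given $(S_1,A_1)$, the variables $C$ and $Y$ are independent and $P(C\ge\tau\mid S_1,A_1)\ge1/2$. Every procedure has expected regret at least $\tau/192$ in one of the trials.*

### 6.1. Proof of Theorem 6.1

The proof analyzes the weights, the test sets and the two routines in turn, and then applies (4.1).

Call an event *likely* if its probability, given the subsamples used earlier, is at least $1-e^{-c_1x}$. We fix $c_1$ so large that the $O(T)$ likely events below hold together with probability at least $1-\eta$. The constants in the algorithm are chosen next, and $\Gamma$ is chosen last. The assumption on $n$ gives
$$\frac{\sigma^2L^jx}{n_j\varepsilon^2}\lesssim\Gamma^{-1}(T-j+1)^2L^{j-T}\lesssim\Gamma^{-1}. \tag{6.1}$$
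Together with (6.3) below, this also ensures that each subsample is larger than its number of blocks.

**Lemma 6.5.** *It is likely that $1/2\le\bar\omega\le2$ on $[0,\hat u]$, and that there is a variable $\beta=\beta(Y)$ with $\|\beta\|_{(L^T)}\lesssim\varepsilon$ such that*
$$(\tau-u)|1-\bar\omega(u)|\le\beta\qquad\text{for all }u\le Y.$$

The proof is in the Appendix, and we condition on this event. It implies $\omega(u)(\tau-u)^2\le2\sigma^2$. Hence, for a weight $0\le w\le b$,
$$E[w^2\omega(U_j)^2(\tau-U_j)^2]\le4\sigma^2b\,Ew .$$
Consider a class of entropy $O(\Psi)$ with $|g|\le\tau-U_j$. By Lemma A.1, with probability at least $1-e^{-z}$,
$$\sup_g\big|\hat E[w\omega(U_j)g]-E[w\bar\omega(U_j)g]\big|\lesssim\gamma Ew+\sigma\sqrt{b\,Ew\,\{\Psi(\gamma)+z\}/m}, \tag{6.2}$$
where $m$ is the subsample size. For a single function, the terms involving $\gamma$ are omitted. Replacing $\bar\omega$ by $1$ costs at most $E[w\beta]$.

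**Lemma 6.6.** *Let $\kappa=L^s$. It is likely that $\log|\mathcal B_q|\lesssim x(1+\kappa q)$, that $P(B)\lesssim q$ for all $B\in\mathcal B_q$, and that for all $f,f'\in\mathcal F_s$,*
$$\|f-f'\|_{(\kappa)}\lesssim\varepsilon+\max_q\max_{B\in\mathcal B_q}\frac{|E[1_B(f-f')]|}{\phi_\kappa(q)} .$$

*Proof.* Fix an admissible pair. If $\Delta\le\varepsilon$, then $\kappa q\ge(\varepsilon/\Delta)^\lambda$. Otherwise $\kappa q\ge(\varepsilon/\Delta)^2$. In both cases,
$$\Psi(\Delta)\log(2+1/q)\lesssim x(1+\kappa q),\qquad\kappa q(\varepsilon\vee\Delta)^2/\varepsilon^2\ge\max\{1,\kappa q\}.$$

The class $\mathcal G_\Delta$ has entropy $O(\Psi)$. Its members vanish outside $\{U_s\le\hat u,\ \tau-U_s\ge\varepsilon\vee\Delta\}$, and we restrict the weights to this set. There $\omega(U_s)\le b:=2\sigma^2/(\varepsilon\vee\Delta)^2$, and the measure $\mu=\bar\omega(U_s)P$ is within a factor 2 of $P$. By (6.1),
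$$n_sq/b\gtrsim\Gamma x(1+\kappa q).$$

Thus Lemma A.3 applies, with mass parameter $q/K$, to $\mathcal G_\Delta$ and to $\{(|h-h'|-\Delta)_+:h,h'\in\mathcal G_\Delta\}$. It is likely that its conclusions hold for all admissible pairs. Lemma A.2 then bounds $|\mathcal B_q|$. Each test set has $P(B)\le128(K+1)q$.

Now put $g=(f-f')1\{U_s\le\hat u\}$. Lemma 6.5 gives $\|f-f'-g\|_{(\kappa)}\lesssim\varepsilon$. Interchanging $f$ and $f'$ if necessary, assume $r:=\|g_+\|_{(\kappa)}\ge\|g_-\|_{(\kappa)}$. We may assume that $r/\varepsilon$ exceeds a large constant.

Choose $y\in\{2^i\tau:i\in\mathbb Z\}$ to maximize
$$M=\kappa\Upsilon(y/r)\,P(g>r/4+y).$$
For $v>0$, compare with the largest grid point not exceeding $r/4+v$. This gives
$$P(g>r/2+v)\le4\cdot8^{\lambda-2}Mr^2/(\kappa v^2).$$
Lemma 4.1(4) therefore forces $M\ge8^{-\lambda}$.

Choose dyadic $q$ with $q\le P(g>r/4+y)<2q$, and put $\Delta=y/16$ and $\theta=r/4+y/2$. Since $\Upsilon(bv)\ge b^2\Upsilon(v)$ for $b\ge1$, the pair $(\Delta,q)$ is admissible. Also $\theta\ge\varepsilon\vee\Delta$. By the maximality of $y$,
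$$P(g>\theta)\le2^{\lambda+1}q .$$

Let $h=\min\{(g-\theta-\Delta)_+,8\Delta\}\in\mathcal G_\Delta$. Lemma A.3 gives $\mu_m(h>0)\le Kq$ if $K$ is large. Hence a selected function $h'$ satisfies $\mu_m(|h-h'|>\Delta)\le q/K$. By Lemma A.3 again, the set $F=\{|h-h'|>2\Delta\}$ has $P(F)\le256q/K$.

Take $B=\{h'>3\Delta\}$. Outside $F$, the set $B$ contains $\{g>r/4+y\}$ and is contained in $\{g>\theta\}$. Consequently, for $K\ge512$,
$$E[1_Bg]\ge\theta q/2-E[1_Fg_-]\ge\theta q/2-r\sqrt{256/K}\,\phi_\kappa(q).$$
We have $\theta q\ge rq/4$. Moreover, $\kappa q(y/r)^2\ge8^{-\lambda}/2$ gives $\theta q\gtrsim r\sqrt{q/\kappa}$. So $\theta q\gtrsim r\phi_\kappa(q)$, with a constant independent of $K$. Taking $K$ large yields $E[1_B(f-f')]=E[1_Bg]\gtrsim r\phi_\kappa(q)$. $\square$

**Lemma 6.7.** *Suppose that $t=s$, or that $t\le T-\lambda$ and*
$$L^{t+W}(T-t+1)^2(T-s)^{2W+1}\lesssim TL^T. \tag{6.3}$$
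*Let $Ew\lesssim q$ and $e=\|\hat v-v_{t+1}\|_{(L^t)}$. With probability at least $1-(T+1)e^{-z}$, the output of $\mathrm{Search}(s,t,w,q,\hat v)$ satisfies*
$$|\hat J-E[w\ell_s]|+\big(E[w_tv_{t+1}]-E[w\ell_s]\big)\lesssim\Big(\varepsilon+e+\sum_{j=s+1}^t\alpha_j\Big)\phi_\kappa(q).$$

*Proof.* Write $\phi=\phi_\kappa(q)$, so that $\phi^2\asymp(q/\kappa)(1+\kappa q)$. Choose $\tilde f_j\in\mathcal F_j$ with $\|\tilde f_j-\ell_j\|_{(L^j)}\le\alpha_j+\gamma_j$. We construct one good sequence in the searched family.

Suppose its rules before stage $j$ have been chosen. They are independent of the subsample used at stage $j$. In (6.2) take $\gamma=\gamma_j$ and $b=L^{j-s}$. By (6.1), the square of the last term is at most a constant times
$$\gamma_j^2\phi^2\,L^{j-T+W+2}(T-j+1)^{2W+6}\lesssim\gamma_j^2\phi^2,$$
because $j\le T-\lambda$.

Some subset of $\mathcal F_j$ of the permitted size has covering radius at most $6\gamma_jEw$ for the distance $E[w_{j-1}\bar\omega(U_j)|f-f'|]$. Hence the selected set contains a function $f$ with
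$$E[w_{j-1}\bar\omega(U_j)|f-\tilde f_j|]\lesssim\gamma_j\phi .$$
Let $\pi_j$ minimize this $f$. Then $\ell_j(H_j,\pi_j)-v_j\le2\max_a|f-\ell_j|$. Using $p_j\ge1/L$ and Lemma 4.1,
$$E\big[w_{j-1}1\{U_j\le\hat u\}\{\ell_j(H_j,\pi_j)-v_j\}\big]\lesssim(\alpha_j+L\gamma_j)\phi .$$

The remaining parts of the terms in (4.1) sum to
$$E\Big[w_t\sum_{j=s+1}^t1\{U_j>\hat u\}(v_{j+1}-v_j)\Big]\le E[w_t\beta]\lesssim\varepsilon\phi .$$
Indeed, the inner sum telescopes from the first $j$ with $U_j>\hat u$, and is at most $\tau-U_j\le\beta$. Since $\sum_jL\gamma_j\lesssim\varepsilon$, the good sequence has excess (4.1) at most a constant times $(\varepsilon+\sum_j\alpha_j)\phi$.

The logarithm of the size of the searched family is at most
$$\sum_{j=s+1}^t\Psi(\gamma_j)\le L^W(T-s)^{2W+1}\Psi(\varepsilon).$$
Recall that $x\gtrsim T\Psi(\varepsilon)$. By (6.1), (6.3), the single-function form of (6.2) and a union bound, all final estimates have stochastic error $\lesssim\varepsilon\phi$. Replacing $\bar\omega$ by $1$ and $\hat v$ by $v_{t+1}$ costs $\lesssim(\varepsilon+e)\phi$, by Lemma 4.1(2). Every sequence has nonnegative excess (4.1), so minimization gives both bounds. $\square$

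**Lemma 6.8.** *Under the conditions on $(s,t)$ in Lemma 6.7, it is likely that $\mathrm{Fit}(s,t,\hat v)$ satisfies*
$$e_s:=\|\hat f_s-\ell_s\|_{(L^s)}\lesssim r:=\varepsilon+\|\hat v-v_{t+1}\|_{(L^t)}+\sum_{j=s}^t\alpha_j .$$

*Proof.* Lemma 6.6 permits a union bound over all test sets at confidence $cx(1+\kappa q)$. Lemma 6.7, and (6.2) with $\gamma=\varepsilon$, give for all $q$ and $B\in\mathcal B_q$
$$|\hat J(B,q)-E[1_B\ell_s]|\lesssim r\phi_\kappa(q),\qquad\sup_f|\hat E[1_B\omega(U_s)f]-E[1_Bf]|\lesssim\varepsilon\phi_\kappa(q).$$
Choose $\tilde f\in\mathcal F_s$ with $\|\tilde f-\ell_s\|_{(\kappa)}\le\alpha_s+\varepsilon$. The fitting criterion is $\lesssim r$ at $\tilde f$, and hence at $\hat f_s$. Therefore $|E[1_B(\hat f_s-\tilde f)]|\lesssim r\phi_\kappa(q)$ for every test set. Apply Lemma 6.6. $\square$

*Completion of the proof.* By Lemma 4.1, $\|\hat v_s-v_s\|_{(L^{s-1})}\le e_s$. By the same lemma, a greedy rule at stage $s$ contributes at most $4e_s$ to the regret in (4.1), whatever the earlier rules are.

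For the recursive policy, Lemma 6.8 gives $e_s\lesssim\varepsilon+\alpha_s+e_{s+1}$, with $e_{T+1}=0$. Iterating and summing proves (b). It also proves (a) when $s_0<2$, since $T$ is then bounded in terms of $W$.

Otherwise, (6.3) holds for $(s_0,t_0)$ because $T-s_0\lesssim\log T$. It holds for $(0,s_0-1)$ because $L^{s_0+W}T^{2W+2}\le L^T$. Put $r=\varepsilon+\sum_t\alpha_t$. Only $\lambda+1$ fits are performed, so all their errors are $\lesssim r$, as is the total contribution of the greedy stages.

Lemma 6.7 bounds the contribution of the first block by a constant times $r$. In the second block we have $q=1/\kappa$ and $\phi_\kappa(q)=2/\kappa$. Multiplying the bound of Lemma 6.7 by $\kappa$ shows that this block also contributes $\lesssim r$. Summing in (4.1) proves (a). $\square$

### 6.2. Proof of Theorem 6.2

Since $n<n_*$, some $u\le\tau-\varepsilon$ satisfies $nS_C(u)\varepsilon^2<L^T(\tau-u)^2x$. Replacing $u$ by $u\vee(\tau/2)$ gives
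$$nS_C(u)\varepsilon^2<4L^T(\tau-u)^2x,\qquad\tau-u\ge\varepsilon/2 .$$
For a small constant $c_0$, let $\Delta=c_0\varepsilon$ and $b=\Delta/(\tau-u)\le1/4$. Put
$$c_W=\sup_{v\ge1}v^{-W}\log(1+v^2),\qquad d=\lfloor\Psi(\Delta)/c_W\rfloor .$$
Then $d\ge\Psi(\varepsilon)$ if $c_0$ is small.

The baseline covariate $Z$ is uniform on $\{1,\dots,d\}$. Decisions occur at times $(t-1)u/T$, and no further covariates are recorded. A parameter $\theta$ assigns a sequence $\theta(z)$ of $T$ treatments to each $z$. A patient survives beyond $\tau$ with probability $\frac12+b1\{A_{1:T}=\theta(Z)\}$, and otherwise dies at time $u$. Thus
$$Q_t^*=u-U_t+(\tau-u)/2+\Delta1\{A_{1:t}=\theta(Z)_{1:t}\}.$$
Let $\mathcal Q_t$ consist of these functions.

To verify (3.1), fix $\nu$ and $\gamma<\Delta$. For each $z$, at most $\Delta^2/\gamma^2$ treatment sequences have conditional mass above $\gamma^2/\Delta^2$. Deleting the indicators of all other sequences changes a function by at most $\gamma$ in $L_2(\nu)$. The entropy is therefore at most $d\log(1+\Delta^2/\gamma^2)\le\Psi(\gamma)$. For $\gamma\ge\Delta$, one ball suffices.

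Give $\theta$ the uniform prior, and compare with the null trial $b=0$. An observation is informative only if $C\ge u$ and $A_{1:T}=\theta(Z)$. The sum of the two Kullback–Leibler divergences between the sample laws is at most
$$nS_C(u)L^{-T}\,b\log\frac{1+2b}{1-2b}\le5nS_C(u)L^{-T}b^2<20c_0^2x. \tag{6.4}$$

Regret below $\Delta/4$ means that the policy follows $\theta(z)$ for more than $3d/4$ values of $z$. Under the null trial the policy is independent of $\theta$, so this event has probability
$$q_0=P\{\mathrm{Bin}(d,L^{-T})>3d/4\}\le\min\{1/2,\ L^{-Td/9}\}.$$
For the second bound, use Hoeffding's inequality when $L^T\le3$, and $q_0\le2^dL^{-3Td/4}$ otherwise.

Suppose that the event has probability $q_1\ge1-\eta$ under the prior. By data processing, the left side of (6.4) is at least
$$(q_1-q_0)\log\frac{q_1(1-q_0)}{q_0(1-q_1)}\ge\frac14\log\frac3{8q_0\eta}\ge\frac18\log\frac1{q_0\eta}\ge\frac x{72}.$$
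This contradicts (6.4) for small $c_0$. $\square$

### 6.3. Proof of Proposition 6.4

Let $\tau=3$, and let $S_1$ be uniform on $n^2$ points. Treatment 2 always gives $Y=33/16$ and $C=3$. For treatment 1 consider two constructions.

In the first, each covariate value receives one of two types by an independent fair coin toss. For one type, $Y$ is uniform on $\{1,3\}$ and $C=3$. For the other, $Y=2$ and $C$ is uniform on $\{3/2,3\}$. For every assignment of types, $Q_1^*(\cdot,1)=2$.

In the second, $Y$ equals $1,2,3$ with probabilities $1/4,3/8,3/8$. Independently, $C=3/2$ with probability $1/3$ and $C=3$ otherwise. Here $Q_1^*(\cdot,1)=17/8$.

After averaging over types, both constructions give probability $1/4$ to each of four observations: death at 1, censoring at $3/2$, death at 2, and survival to 3. The sample laws therefore agree when the covariates are distinct, which has probability at least $1/2$.

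The optimal treatments are opposite, and a wrong choice costs $1/16$. The two average regrets thus sum to at least $1/32$. One of them is at least $1/64=\tau/192$. $\square$

## 7. Summary

We have determined the minimax regret for learning a multistage policy from independently censored data under a uniform entropy condition. Censoring enters only through $\sigma^2(\varepsilon)$, and the horizon enters through $L^T$ and its logarithm.

Two limitations remain. First, the algorithm searches over large finite families and is not computationally efficient. Our results do not assert that least-squares Q-learning attains the same rate. Second, when the treatment probabilities are unknown, Theorem 6.1(b) loses a factor exponential in $T$. We do not know how much of this loss is necessary.

## Appendix: Supplementary proofs

The Appendix contains three lemmas on function classes, followed by the analysis of the censoring weights.

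**Lemma A.1.** *Let $(X_i,\xi_i)$, $i\le m$, be independent copies of $(X,\xi)$, with $\xi\ge0$. Let $\mathcal G$ have entropy $O(\Psi)$ and envelope $F$, and put $V=E[\xi^2F^2]$. If $z\ge1$, $m\ge\lceil32z\rceil$ and $0<\gamma\le\tau$, then with probability at least $1-e^{-z}$,*
$$\sup_g|\hat E[\xi g]-E[\xi g]|\lesssim\gamma E\xi+\sqrt{V\{\Psi(\gamma)+z\}/m}.$$
*For a single function, the terms involving $\gamma$ may be omitted.*

*Proof.* Let $k=\lceil32z\rceil$, and let $Z_j(g)$ be the centered mean of block $j$. Let $r$ be a large multiple of the claimed bound, and put $\chi(v)=\min\{1,(2|v|/r-1)_+\}$. Chebyshev's inequality gives $E\chi(Z_j(g))\le1/8$.

Symmetrization and contraction bound
$$E\sup_g\Big|k^{-1}\sum_j\{\chi(Z_j(g))-E\chi(Z_j(g))\}\Big|$$
by a constant times $r^{-1}$ times the Rademacher average of $\{\xi g\}$. Cover $\mathcal G$ at radius $\gamma$ for the $\xi$-weighted empirical measure, and clip the centers to the envelope. The finite maximal inequality bounds the Rademacher average by a constant times $\gamma E\xi+\sqrt{V\Psi(\gamma)/m}$. The displayed expectation is therefore at most $1/8$. For a single function, its variance gives the same conclusion.

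By the bounded differences inequality, $\sup_gk^{-1}\sum_j\chi(Z_j(g))\le3/8$ with probability at least $1-e^{-k/32}$. On this event every median has error at most $r$. $\square$

**Lemma A.2.** *Let $K\ge2$, $q>0$ and $0<\Delta\le\tau$. Let $\nu$ be a finitely supported measure of mass at most 8. Suppose that $g_1,\dots,g_N$ belong to a class of entropy $O(\Psi)$, take values in $[0,8\Delta]$, and satisfy*
$$\nu(g_i>0)\le Kq,\qquad\nu(|g_i-g_j|>\Delta)>q/K\quad(i\ne j).$$
*Then $\log N\lesssim\Psi(\Delta)\log(2+1/q)$, where the constant may also depend on $K$.*

*Proof.* Assume $N\ge2$. By adding a point at which all functions vanish, normalizing, and replacing $K$ by $8K$, we may take $\nu$ to be a probability measure. Chernoff's bound provides points $X_1,\dots,X_m$, with $m=\lceil c_K(1+1/q)\log N\rceil$, having two properties. Each function is positive at no more than $2Kqm$ points. Each pair differs by more than $\Delta$ at no fewer than $qm/(2K)$ points.

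Fix an integer $J$ with $2^J>32K^2$, and put $\zeta=\Delta/(2J+1)$.

*Splitting.* We claim that every subfamily $\mathcal H$ with at least two members has an index $i$ and a level $l\in\zeta\mathbb Z$ for which
$$\mathcal H_-=\{g:g(X_i)\le l\},\qquad\mathcal H_+=\{g:g(X_i)\ge l+\zeta\}$$
are nonempty and $|\mathcal H_-|^{1/2}+|\mathcal H_+|^{1/2}\ge|\mathcal H|^{1/2}$.

Suppose not. Let $F_i(l)$ be the fraction of $\mathcal H$ with $g(X_i)>l$. Whenever $F_i(l)<1$,
$$F_i(l+\zeta)^{1/2}\le1-(1-F_i(l))^{1/2}\le F_i(l).$$
So upper tails are squared at each step of length $\zeta$. The same holds for lower tails.

Put $a_i=F_i(0)$, and let $l_i$ be the least nonnegative level with $F_i(l_i)\le1/2$. Iteration gives $F_i(l_i+J\zeta)\le a_i2^{-J}$. If $l_i>0$, then $a_i>1/2$, and the fraction below $l_i-(J+1)\zeta$ is also at most $a_i2^{-J}$. If $l_i=0$, that fraction is zero.

Two independent uniform members of $\mathcal H$ therefore differ by more than $\Delta$ at $X_i$ with probability at most $4a_i2^{-J}$. The sum of these probabilities is at most $8K2^{-J}qm<qm/(4K)$. But the two members are distinct with probability at least $1/2$, so the sum is at least $qm/(4K)$. This proves the claim.

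*Counting.* Say that $\mathcal H$ shatters $(I,l)$, where $I\subset\{1,\dots,m\}$ and $l\in(\zeta\mathbb Z)^I$, if it realizes every pattern of the alternatives $g(X_i)\le l_i$ and $g(X_i)\ge l_i+\zeta$ on $I$. Let $s(\mathcal H)$ count the shattered pairs, including the empty pair.

A pair shattered by both $\mathcal H_-$ and $\mathcal H_+$ omits the splitting index. Adding that index and level gives a pair shattered by $\mathcal H$ and by neither part. Hence $s(\mathcal H)\ge s(\mathcal H_-)+s(\mathcal H_+)$, and induction gives $s(\mathcal H)\ge|\mathcal H|^{1/2}$.

If $(I,l)$ is shattered, the Gilbert–Varshamov bound gives $e^{|I|/8}$ functions that are $\zeta/2$-separated in $L_2$ of the uniform measure on $I$. Thus $|I|\le d:=\lceil c_K\Psi(\Delta)\rceil$. Each level has at most $M=8(2J+1)$ possible values.

If $\log N\le d$, we are done. Otherwise $m\ge d$ and $\sqrt N\le(eMm/d)^d$. So $v=(\log N)/d$ satisfies $v\le2\log\{c_K(1+1/q)v\}$, which implies $v\lesssim\log(2+1/q)$. $\square$

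**Lemma A.3.** *Let $(X_i,\xi_i)$ be independent copies of $(X,\xi)$, with $0\le\xi\le b$ and $E\xi\le2$. Put $\mu(B)=E[\xi1_B(X)]$ and $\mu_m(B)=m^{-1}\sum_i\xi_i1_B(X_i)$. Let $\mathcal G$ be a nonnegative class of entropy $O(\Psi)$, and let $0<\Delta\le\tau$, $0<q\le1$ and $z\ge1$. Suppose that, for a sufficiently large $c$,*
$$mq/b\ge c\{\Psi(\Delta)\log(2+1/q)+z\}.$$
*Then with probability at least $1-e^{-z}$, the mass of $\mu_m$ is at most 4 and, for all $g\in\mathcal G$,*
$$\mu(g>\Delta)\le64\{\mu_m(g>0)+q\},\qquad\mu_m(g>\Delta)\le64\{\mu(g>0)+q\}.$$

*Proof.* Let $\mu_m'$ be an independent copy of $\mu_m$. By Bernstein's inequality, both masses are at most 4 except with probability $e^{-z}/8$.

We symmetrize, using Chebyshev's inequality for the first assertion and Markov's inequality for the second. Each then fails with probability at most twice the probability that some $g$ satisfies
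$$\mu_m'(g>\Delta)>32\{\mu_m(g>0)+q\}. \tag{A.1}$$
Condition on the unordered pairs of observations. This fixes $\nu=\mu_m+\mu_m'$, whose mass we may assume is at most 8.

For a function satisfying (A.1), choose $j\ge0$ to maximize $2^{-j\lambda}\nu(g>2^{-j}\Delta)$, and put $y=2^{-j}\Delta$. Choose $q'=2^iq$ with $q'\le\nu(g>y)<2q'$. Then
$$i\ge j\lambda,\qquad\nu(g>y/2)\le2^{\lambda+1}q',\qquad\mu_m(g>0)\le q'/16 .$$

Apply Lemma A.2, with gap $y/8$ and $K=\max\{2^{\lambda+1},32\}$, to the functions $h=\min\{(g-y/2)_+,y\}$ satisfying $\nu(h>0)\le Kq'$. A maximal separated subfamily depends only on $\nu,i,j$. The logarithm of its size is at most a constant times
$$\Psi(y)\log(2+1/q')\le2^i\Psi(\Delta)\log(2+1/q).$$
For our $h$, it contains a function $h'$ with $\nu(|h-h'|>y/8)\le q'/32$.

Apart from this exceptional set, $B=\{h'>y/4\}$ contains $\{g>y\}$ and is contained in $\{g>0\}$. Hence
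$$\nu(B)\ge q'/2,\qquad\mu_m(B)\le q'/8\le\nu(B)/4 .$$

Now fix a set $B$ with $\nu(B)\ge q'/2$. Under independent swaps of the pairs, $\mu_m(B)$ is a sum of independent variables in $[0,b/m]$ with mean $\nu(B)/2$. By Chernoff's bound, $\mu_m(B)\le\nu(B)/4$ has probability at most $\exp\{-2^imq/(32b)\}$. Summing over the subfamilies, over $j\le i/\lambda$ and over $i\ge0$ gives at most $e^{-z}/16$ when $c$ is large. $\square$

**Proof of Lemma 6.5.** Let $m=n_T$ and $G(u)=P(Y\ge u)$. Take $z$ to be a large multiple of $x$, and $k$ to be a large multiple of $z$.

Put $\Lambda=-\log S_C$. We may represent $C_i$ through independent standard exponential variables $\xi_i$, so that $C_i\ge u$ exactly when $\xi_i\ge\Lambda(u)$. Patient $i$ is then censored exactly when $\xi_i<\Lambda(Y_i)$.

Let $\mathsf N(s)$ count the censored patients with $\xi_i\le s$. Given the $Y_i$, this process has intensity
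$$r(s)=\#\{i:\xi_i\ge s,\ \Lambda(Y_i)>s\}.$$
Within each group of tied censoring times the product-limit factors telescope, so
$$-\log\hat S_C(u)=\int_{[0,\Lambda(u))}-\log\{1-1/r(s)\}\,d\mathsf N(s). \tag{A.2}$$

For any real variable, apply Chernoff's bound at the tail probabilities $2^icz/m$, $i\ge0$, and use monotonicity. With probability at least $1-e^{-z}$, every upper half-line $I$ satisfies
$$\#\{\text{observations in }I\}+z\asymp mP(I)+z .$$
We use this for $Y\wedge C$ and for $\xi\wedge\Lambda(Y)$. The first application gives a number $M_0\asymp k$ such that
$$mS_C(u)G(u)\ge M_0\quad(u\le\hat u),\qquad mS_C(u)G(u)\lesssim k\quad(\hat u<u\le\tau-\varepsilon). \tag{A.3}$$

Fix $M\in[M_0,m]$, and let $u_M$ be the largest $u$ with $mS_C(u)G(u)\ge M$. It exists by left continuity. For $s<\Lambda(u_M)$ we have $P\{\xi\wedge\Lambda(Y)>s\}\ge e^{-s}G(u_M)$. The second application therefore gives
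$$r(s)\gtrsim Me^{\Lambda(u_M)-s}.$$

Stop the integral in (A.2) when this lower bound first fails. Up to that time, and for $u\le u_M$, its compensator is $\Lambda(u)+O(1/M)$. Its martingale part has jumps $O(1/M)$ and predictable variation $O(\int ds/r)=O(1/M)$.

A martingale with jumps at most $a$ and predictable variation at most $V$ has supremum $O(\sqrt{Vz}+az)$ in absolute value with probability at least $1-2e^{-z}$ [Freedman's inequality; see van de Geer (1995)]. Therefore
$$\sup_{u\le u_M}|\log(\hat S_C(u)/S_C(u))|\lesssim\sqrt{z/M}.$$

Apply this with $M=2^iM_0\le m$ for $1\le2^i\le2L^T\tau^2/\varepsilon^2$. There are $\lesssim x$ such values, so it is likely that all the bounds hold. The case $i=0$ gives $1/2\le\bar\omega\le2$ on $[0,\hat u]$. For $u\le\hat u$, the dyadic bounds and (6.1) give
$$(\tau-u)|1-\bar\omega(u)|\lesssim\sigma\sqrt{\frac z{mG(u)}}+\varepsilon L^{-T/2}\lesssim\frac\varepsilon{\sqrt{L^TG(u)}} .$$
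For $\hat u<u\le\tau-\varepsilon$, the same bound follows from $\tau-u\le\sigma\sqrt{S_C(u)}$ and (A.3). For $u>\tau-\varepsilon$, the left side is at most $\varepsilon$.

Since $G$ is nonincreasing, we may take
$$\beta=\varepsilon+c\varepsilon\{L^TG(Y)\}^{-1/2}.$$
Finally, $P\{G(Y)\le a\}\le a$ for all $a>0$. Lemma 4.1(4) gives $\|\beta\|_{(L^T)}\lesssim\varepsilon$. $\square$
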